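\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,cite}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cm}{\operatorname{Cm}}
\newcommand{\BCh}{\mathsf{BCh}}
\newcommand{\two}{\mathbf 2}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}

\begin{document}
\title[Type-2 fuzzy truth values and bichains]
{The finite basis problem for type-2 fuzzy truth values and bichains}
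\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08B05, 03C05, 03E72, 06A12}
\keywords{type-2 fuzzy set, bichain, Birkhoff system, complex algebra,
variety, identity, finite basis problem, free spectrum}

\begin{abstract}
Let $M$ be Zadeh's truth value algebra of type-2 fuzzy sets. Harding,
Walker and Walker showed that its two binary operations have the same
identities as a four-element bichain $B$, and asked whether $M$ and $B$
are finitely based. We prove that they are not. Neither algebra has a
basis in a bounded number of variables, whether or not negation and the
constants belong to the signature. The proof attaches to every finite
simplicial complex a finite algebra that satisfies all identities of
$B$ in a prescribed number of variables. For zero-dimensional complexes
of a suitable size, these algebras violate an identity of $M$ expressing
the pigeonhole principle.

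We then vary the complex and show that the free algebras of any finitely
based variety containing $B$ grow at least triply exponentially. Hence
every finite algebra whose variety contains $B$ is nonfinitely based,
and so is the variety generated by all bichains.

Finally, we deduce that almost all finite bichains are nonfinitely
based, and that the complex algebra of a finite lattice is finitely
based exactly when the lattice has at most two elements.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A \emph{bisemilattice} is an algebra $(A,+,\cdot)$ whose two binary
operations are associative, commutative and idempotent. It is a
\emph{Birkhoff system} if it satisfies
\[
 x(x+y)\approx x+xy,
\]
and a \emph{bichain} if $+$ is the maximum for one linear order on $A$
and $\cdot$ is the minimum for a second linear order. Lattices and
bichains are Birkhoff systems. We write $\BCh$ for the variety generated
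by all bichains.

For an algebra or a class of algebras $\K$, let $\V(\K)$ be the variety
it generates, and let $\Id_k(\K)$ consist of its identities in at most
$k$ variables. We call $\K$ \emph{finitely based} if some finite set of
identities defines $\V(\K)$, and \emph{nonfinitely based} if no such set
exists. If none of the sets $\Id_k(\K)$ defines $\V(\K)$, then $\K$ has
\emph{infinite axiomatic rank}; in that case it is certainly nonfinitely
based. The interval of varieties between $\X$ and $\mathcal Y$ is
denoted by $[\X,\mathcal Y]$, and the cardinality of the free algebra of
$\X$ on $n$ generators by $f_\X(n)$. We put $[n]=\{1,\ldots,n\}$ and
take logarithms to base $2$. Our general reference is \cite{BS}.

Our main object is the \emph{truth value algebra of type-2 fuzzy sets}
\[
 M=\bigl([0,1]^{[0,1]},+,\cdot,{}^*,0,1\bigr),
\]
introduced by Zadeh \cite{Zadeh}. Its elements are all maps from the
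real unit interval to itself, and its operations are
\begin{align*}
 (f+g)(x)&=\sup\bigl\{\min\{f(y),g(z)\}:\max\{y,z\}=x\bigr\},\\
 (f\cdot g)(x)&=\sup\bigl\{\min\{f(y),g(z)\}:\min\{y,z\}=x\bigr\},\\
 f^*(x)&=f(1-x).
\end{align*}
The constants are the characteristic functions of $\{0\}$ and $\{1\}$.
In the literature on fuzzy sets, $+$ and $\cdot$ are often written
$\sqcup$ and $\sqcap$.

We shall compare $M$ with the algebra $B$ of the same signature on the
set $\{0,u,e,1\}$, given by
\begin{equation}\label{eq:tables}
 \begin{array}{c|cccc}
 +&0&u&e&1\\\hline
 0&0&u&e&1\\
 u&u&u&e&1\\
 e&e&e&e&1\\
 1&1&1&1&1
 \end{array}
 \qquad\quad
 \begin{array}{c|cccc}
 \cdot&0&u&e&1\\\hline
 0&0&0&0&0\\
 u&0&u&e&u\\
 e&0&e&e&e\\
 1&0&u&e&1
 \end{array}
 \qquad\quad
 \begin{array}{c|c}
 x&x^*\\\hline
 0&1\\
 u&u\\
 e&e\\
 1&0
 \end{array}
\end{equation}
Here $+$ is the maximum for $0<u<e<1$, and $\cdot$ is the minimum for
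$0<e<u<1$. The subalgebra $\two=\{0,1\}$ is the two-element Boolean
algebra. Call a signature $\tau$ \emph{admissible} if
\[
 \{+,\cdot\}\subseteq\tau\subseteq\{+,\cdot,{}^*,0,1\}.
\]
We denote the $\tau$-reduct of an algebra $A$ by $A_\tau$, and its
$\{+,\cdot\}$-reduct by $A^\flat$. Thus $B^\flat$ is a bichain.

The basic laws of $M$ were studied by Mizumoto and Tanaka \cite{MT} and
by Walker and Walker \cite{WW}. Harding, Walker and Walker \cite{HWW10}
proved that $\V(M)$ is generated by a finite algebra and that
$\V(M^\flat)=\V(B^\flat)$; see also their monograph \cite{HWW16}. They
asked whether $M$ and its binary reduct are finitely based. This problem
is the principal subject of \cite{HWW13} and is raised again in
\cite{HWW15}. Projective and splitting bichains, and the varieties of
Birkhoff systems that they determine, were investigated in
\cite{HWW12,HR}.

The closest result known to us is due to Luo and Zhang \cite{LZ}.
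Answering another question of Harding, Walker and Walker, they proved
that $\V(B^\flat)$ is the largest subvariety of $\BCh$ omitting a
certain three-element bichain. This gives a basis for $M^\flat$ relative
to $\BCh$, so that a finite basis for $\BCh$ would yield one for
$M^\flat$. The following theorem shows that neither finite basis exists,
and solves the problem in every admissible signature.

\begin{thm}\label{thm:main}
Let $\tau$ be an admissible signature.
\begin{enumerate}
\item The algebra $B_\tau$ belongs to $\V(M_\tau)$, and every variety in
$[\V(B_\tau),\V(M_\tau)]$ has infinite axiomatic rank. In particular,
$M_\tau$ and $B_\tau$ are nonfinitely based.
\item If a variety $\X$ of signature $\tau$ contains $B_\tau$ and is
defined by identities in a bounded number of variables, then there is a
real number $c>0$ such that
\[
 f_\X(n)\geq 2^{2^{2^{cn}}}
 \quad\text{for all sufficiently large }n.
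\]
\item Every finite algebra $A$ of signature $\tau$ with
$B_\tau\in\V(A)$ has infinite axiomatic rank. So does every variety in
$[\V(B^\flat),\BCh]$, including $\BCh$ itself.
\end{enumerate}
\end{thm}

In the usual terminology, the first assertion of (iii) shows that
$B_\tau$ is \emph{strongly nonfinitely based}.

All three parts come from one family of finite algebras $C(m,\Delta)$,
where $m$ is an integer and $\Delta$ is a simplicial complex. A Boolean
matrix with $m$ rows determines a complex with at most $m$ maximal faces,
namely the sets of columns on which some row is identically $1$. The
generators of $C(m,\Delta)$ behave like the entries of a matrix with $m$
rows that determines $\Delta$, however many maximal faces $\Delta$ has.
We show that identities in few variables cannot detect this.

Refuting a finite basis by models of the identities in few variables is
a standard method. It is applied to the max-plus algebra in \cite{AEI},
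and Jiao and Yue \cite[Section~6]{JY} implement it for that algebra by
finite quotients indexed by divisor-closed sets of monomials. Our
quotients are also indexed by downward closed families, but the
congruence and the proof of the bounded-variable property are different.
The observation that small parts of a pigeonhole contradiction can be
satisfied simultaneously comes from proof complexity; see
\cite{Haken,BW}. The proof of Theorem~\ref{thm:main} below is
self-contained.

Section~\ref{sec:identities} relates $M$ to $B$ and introduces the
pigeonhole identities. The algebras $C(m,\Delta)$ are constructed in
Section~\ref{sec:models}, and Section~\ref{sec:truth} uses them to solve
the finite basis problem for $M$. Section~\ref{sec:growth} contains the
estimate for free algebras and completes the proof of
Theorem~\ref{thm:main}. Consequences for finite bichains and for complex
algebras of lattices are drawn in Section~\ref{sec:applications}.

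\section{Complex algebras and pigeonhole identities}
\label{sec:identities}

This section collects the properties of $B$ needed later, explains how
identities pass between $B$ and $M$, and exhibits a sequence of
identities valid in both.

\subsection{Two compatible orders}
Let $\sqsubseteq$ be the partial order on $B$ whose covering pairs are
\[
 e\sqsubset u,\qquad u\sqsubset0,\qquad u\sqsubset1.
\]
Its least element is $e$, and its maximal elements are $0$ and $1$. On
$\{0,u,1\}$ it is the information order of Kleene's three-valued logic
\cite{Kleene}. Define a second partial order by
\[
 a\preccurlyeq b\quad\Longleftrightarrow\quad a=e\ \text{ or }\ a=b.
\]
Assignments of variables in $B$ are compared pointwise, and $w(\alpha)$
denotes the value of a term $w$ under an assignment $\alpha$.

\begin{lem}\label{lem:orders}
The algebra $B$ has the following properties.
\begin{enumerate}
\item If $\alpha\sqsubseteq\alpha'$, then
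$w(\alpha)\sqsubseteq w(\alpha')$ for every term $w$.
\item If $\alpha\preccurlyeq\alpha'$ and $w(\alpha)\ne e$, then
$w(\alpha)=w(\alpha')$.
\item If an argument of $+$, $\cdot$ or ${}^*$ equals $e$, then the
result is different from $u$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and (ii), it is enough to show that the basic operations
preserve both orders. The involution ${}^*$ preserves them and satisfies
$ab=(a^*+b^*)^*$. Since $+$ is commutative and the orders are transitive,
only the maps $a\mapsto a+c$ remain to be considered.

For $c=0$ this map is the identity, and for $c=1$ it is constant. For
$c\in\{u,e\}$ it fixes $e$ and therefore preserves $\preccurlyeq$. The
covering pairs $(e,u)$, $(u,0)$, $(u,1)$ of $\sqsubseteq$ are sent to
$(e,u)$, $(u,u)$, $(u,1)$ when $c=u$, and to $(e,e)$, $(e,e)$, $(e,1)$
when $c=e$. Thus $\sqsubseteq$ is preserved as well. Assertion (iii) is
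read from \eqref{eq:tables}.
\end{proof}

\subsection{Level sets and complex algebras}
The \emph{complex algebra} $\Cm(L)$ of a lattice $L$ is the set of all
subsets of $L$, with
\[
 X+Y=\{x\vee y:x\in X,\ y\in Y\},\qquad
 XY=\{x\wedge y:x\in X,\ y\in Y\}.
\]
Union and intersection are not among its operations. The nonempty
subsets form a subalgebra $\Cm^+(L)$. For the chain $I=[0,1]$, we add the
operation $X^*=\{1-x:x\in X\}$ and the constants $\{0\}$ and $\{1\}$.
An identity is \emph{regular} if the same variables occur on its two
sides.

The next two lemmas belong to the reduction of $M$ to finite algebras
in \cite{HWW10,HWW16}. We prove the short versions that we need.

\begin{lem}\label{lem:cuts}
For $t\in I$ and a nonempty set $X\subseteq I$, put
\[
 \varphi_t(X)=
 \begin{cases}
 e&\text{if }t\in X,\\
 0&\text{if }X\subseteq[0,t),\\
 1&\text{if }X\subseteq(t,1],\\
 u&\text{otherwise}.
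 \end{cases}
\]
Each $\varphi_t$ preserves $+$ and $\cdot$. Moreover, $\varphi_{1/2}$ is
a homomorphism of $\Cm^+(I)$ onto $B$ in the full signature.
\end{lem}
\begin{proof}
If $X$ or $Y$ is contained in $(t,1]$, then so is $X+Y$, and both
$\varphi_t(X+Y)$ and $\varphi_t(X)+\varphi_t(Y)$ equal $1$. Assume now
that each of $X,Y$ has a point not exceeding $t$. If one of them contains
$t$, then $t\in X+Y$, and both values equal $e$. If neither contains
$t$, then $X+Y$ omits $t$ and has a point below $t$. It has a point above
$t$ precisely when $X$ or $Y$ does. Both values are then $u$, and
otherwise both are $0$. Multiplication is treated dually.

The map $\varphi_{1/2}$ commutes with ${}^*$ and sends $\{0\}$,
$\{0,1\}$, $\{1/2\}$, $\{1\}$ to $0$, $u$, $e$, $1$, respectively.
\end{proof}

\begin{lem}\label{lem:MB}
The algebra $B$ belongs to $\V(M)$, being a homomorphic image of a
subalgebra of $M$. Every regular identity of $B^\flat$ holds in $M$.
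\end{lem}
\begin{proof}
Characteristic functions embed $\Cm(I)$ into $M$, so the first assertion
follows from Lemma~\ref{lem:cuts}.

Let $s\approx s'$ be a regular identity of $B^\flat$. Since $t\in X$ if
and only if $\varphi_t(X)=e$, the maps $\varphi_t$ separate the nonempty
subsets of $I$. Hence $s\approx s'$ holds in $\Cm^+(I)$. If one of its
variables is assigned the empty set, both sides are empty by regularity.
It therefore holds in $\Cm(I)$.

For $0\leq a<1$, the map $f\mapsto\{x:f(x)>a\}$ is a homomorphism from
$M$ to $\Cm(I)$, because a supremum exceeds $a$ exactly when one of its
terms does. These maps separate the elements of $M$: if $f(x)<g(x)$,
take $a=f(x)$. Consequently $s\approx s'$ holds in $M$.
\end{proof}

\subsection{The pigeonhole identities}
Let $m,d\geq1$, and arrange variables $y_{ij}$, with $i\in[m]$ and
$j\in[d]$, in a matrix. For a nonempty set $G\subseteq[d]$, put
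\begin{equation}\label{eq:qG}
 p_{i,G}=\prod_{j\in G}y_{ij},\qquad q_G=\sum_{i=1}^m p_{i,G}.
\end{equation}
Here and below, iterated sums and products are ordered and bracketed in
any fixed way. In $\two$, the term $q_G$ says that some row is
identically $1$ on $G$. Taking $d=m+1$, define
\begin{equation}\label{eq:sigma}
 \begin{gathered}
 P_m=\prod_{j=1}^{m+1}q_{\{j\}},\qquad
 Q_m=\sum_{1\leq j<j'\leq m+1}q_{\{j,j'\}},\\
 \sigma_m:\quad P_m+P_mQ_m\approx P_mQ_m.
 \end{gathered}
\end{equation}

\begin{lem}\label{lem:sigma}
Both $B$ and $M$ satisfy $\sigma_m$ for every $m\geq1$.
\end{lem}
\begin{proof}
If every column of a Boolean $m\times(m+1)$ matrix contains a $1$, then
some row contains two. Thus $P_m=1$ implies $Q_m=1$ in $\two$.

Fix an assignment in $B$, and let $a$ and $b$ be the values of $P_m$ and
$Q_m$. By \eqref{eq:tables}, the characteristic functions of $\{1\}$
and $\{u,e,1\}$ are homomorphisms from $B^\flat$ to $\two^\flat$. Hence
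$a=1$ implies $b=1$, and $a\ne0$ implies $b\ne0$. If $a\in\{0,1\}$, this
gives $ab=a$. If $a\in\{u,e\}$, it gives $ab\in\{a,e\}$. In both cases
$a+ab=ab$. Since $\sigma_m$ is regular, Lemma~\ref{lem:MB} transfers it
to $M$.
\end{proof}

\begin{example}\label{ex:distributive}
In a distributive lattice, $\sigma_m$ is proved by multiplying out
$P_m$. This step is unavailable in $B$, since
\[
 u(e+1)=u,\qquad ue+u1=e.
\]
On the left, $e$ is absorbed by $1$. On the right, the absorbing element
has already been changed to $u$, and $e$ survives.
\end{example}

\section{Finite algebras from simplicial complexes}\label{sec:models}

We now build the countermodels. We select a finite set of assignments
in $B$, give a Boolean value to each term that avoids $e$ under all of
them, and use these data to define a congruence of finite index.

Throughout the section, $m\geq4$ and $d\geq1$ are integers, and $\Delta$
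is a \emph{simplicial complex} on $[d]$. By this we mean a nonempty
family of subsets of $[d]$ closed under taking subsets; in particular,
$\varnothing\in\Delta$. Let $T$ be the absolutely free algebra of terms
in the signature $\{+,\cdot,{}^*,0,1\}$ on the variables $y_{ij}$. An
assignment of these variables in $B$ is regarded as an $m\times d$
matrix over $B$.

\subsection{Tests and placements}
For $F\subseteq[d]$ and $c\in\{1,e\}$, let $c_F$ be the row with entry
$c$ in the columns of $F$ and entry $0$ elsewhere.

\begin{defn}\label{def:tests}
For $F\in\Delta$ and distinct $h,i\in[m]$, the \emph{test}
$\beta(F,h,i)$ is the assignment whose row $h$ is $1_F$, whose row $i$
is $e_F$, and whose remaining entries are all $u$.

A term $w\in T$ is \emph{clean} if $w(\beta)\ne e$ for every test
$\beta$. A clean term is \emph{decided} if $w(\beta)\in\{0,1\}$ for some
test $\beta$, and \emph{undecided} if $w(\beta)=u$ for every test
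$\beta$.
\end{defn}

\begin{defn}\label{def:placements}
A \emph{placement} is a map $\pi:D\to\Delta$ with $D\subseteq[m]$. We
identify it with the assignment whose row $i$ is $1_{\pi(i)}$ for
$i\in D$ and whose remaining entries are all $u$. Its \emph{size} is
$|D|$, and it is \emph{small} if $|D|\leq m-2$.

The placement $\pi$ \emph{covers} the test $\beta(F,h,i)$ if $h,i\in D$
and there are distinct $a,b\in D$ with $\pi(a)=F$ and
$\pi(b)=\varnothing$.
\end{defn}

The rows $a,b$ need not be the rows $h,i$. For this reason, one
placement can cover several tests that prescribe different contents for
the same row. Note also that $\pi\sqsubseteq\pi'$ whenever the map
$\pi'$ extends the map $\pi$.

\subsection{Auxiliary lemmas}
The first lemma supplies covering placements. The other two show that a
decided term keeps its Boolean value when a test is replaced by a
placement covering it.

\begin{lem}\label{lem:cover}
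If $1\leq r\leq m/2$, then any $r$ tests are covered by one placement of
size $2r$. Every small placement has an extension covering any given
test.
\end{lem}
\begin{proof}
Given $\beta(F_l,h_l,i_l)$ for $l\in[r]$, choose a set $D$ of $2r$ rows
containing all $h_l$ and $i_l$. Put $F_1,\ldots,F_r$ in $r$ distinct rows
of $D$, and put $\varnothing$ in the other $r$ rows.

A small placement leaves at least two rows unused. To cover
$\beta(F,h,i)$, put $F$ and $\varnothing$ in two unused rows, and then put
$\varnothing$ in whichever of $h,i$ is still unused.
\end{proof}

\begin{lem}\label{lem:permute}
Let $w$ be clean, and let $\pi:D\to\Delta$ be a placement taking the
value $\varnothing$. Then $w(\pi\circ\rho)=w(\pi)$ for every permutation
$\rho$ of $D$.
\end{lem}
\begin{proof}
We first consider a change in one row. Let $\pi_1,\pi_2:D\to\Delta$
agree outside a row $i$. Suppose that some row $h\in D\setminus\{i\}$
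carries a set $F$ containing both $\pi_1(i)$ and $\pi_2(i)$. Let $\gamma$
be obtained from the assignment $\pi_1$ by replacing row $i$ with $e_F$.
Then
\[
 \beta(F,h,i)\sqsubseteq\gamma,\qquad
 \gamma\preccurlyeq\pi_1,\qquad \gamma\preccurlyeq\pi_2.
\]
Since $w$ is clean and $e$ is the least element for $\sqsubseteq$,
Lemma~\ref{lem:orders}(i) gives $w(\gamma)\ne e$. By
Lemma~\ref{lem:orders}(ii), we obtain
$w(\pi_1)=w(\gamma)=w(\pi_2)$.

Two such changes,
\[
 (F,\varnothing)\longrightarrow(F,F)\longrightarrow(\varnothing,F),
\]
interchange a row carrying $\varnothing$ with any other row of $D$. If
two rows carry nonempty sets $F$ and $G$, then a third row carries
$\varnothing$, and they are interchanged by
\[
 (F,G,\varnothing)\longrightarrow(\varnothing,G,F)
 \longrightarrow(G,\varnothing,F)\longrightarrow(G,F,\varnothing).
\]
Thus a transposition of rows preserves the value of $w$, and the
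resulting placement still takes the value $\varnothing$. The lemma
follows because $\rho$ is a product of transpositions.
\end{proof}

\begin{lem}\label{lem:decided}
Let $w$ be clean, and suppose that $w(\beta)=c\in\{0,1\}$ for a test
$\beta$. Then the following statements hold.
\begin{enumerate}
\item $w(\pi)=c$ for every placement $\pi$ covering $\beta$.
\item $w(\pi)\sqsubseteq c$ for every small placement $\pi$.
\item If $w(\beta')\in\{0,1\}$ for a test $\beta'$, then $w(\beta')=c$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\beta=\beta(F,h,i)$. In (i), Lemma~\ref{lem:permute} allows us to
assume that $\pi(h)=F$ and $\pi(i)=\varnothing$. Then
$\beta\sqsubseteq\pi$, whence $c\sqsubseteq w(\pi)$. Equality holds since
$c$ is maximal.

For (ii), use Lemma~\ref{lem:cover} to extend $\pi$ to a placement
$\pi'$ covering $\beta$. Then $w(\pi)\sqsubseteq w(\pi')=c$. For (iii),
the same lemma and $m\geq4$ give a placement covering both $\beta$ and
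$\beta'$. Apply (i) to each of the two tests.
\end{proof}

\subsection{A congruence on the term algebra}
We define $v(w)\in\two$ for clean terms $w$ by recursion. If $w$ is
decided, let $v(w)$ be the Boolean value that it takes under some test.
This is unambiguous by Lemma~\ref{lem:decided}(iii).

Suppose that $w$ is undecided. It is not a constant. Nor is it a
variable, since $y_{ij}$ has value $0$ under $\beta(\varnothing,h,i)$.
Hence $w$ has one of the forms $w_1+w_2$, $w_1w_2$, $w_1^*$, and
Lemma~\ref{lem:orders}(iii) shows that
\begin{equation}\label{eq:subterms}
 \text{the immediate subterms of an undecided term are clean.}
\end{equation}
We may therefore define $v(w)$ to be $v(w_1)+v(w_2)$, $v(w_1)v(w_2)$ or
$v(w_1)^*$, respectively.

\begin{lem}\label{lem:valuation}
The clean terms form a subalgebra of $T$, and $v$ is a homomorphism from
this subalgebra to $\two$. For every clean term $w$ and every small
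placement $\pi$,
\begin{equation}\label{eq:below}
 w(\pi)\sqsubseteq v(w).
\end{equation}
\end{lem}
\begin{proof}
The clean terms form a subalgebra because $\{0,u,1\}$ is a subalgebra of
$B$. We prove \eqref{eq:below} by induction on $w$. For decided terms it
is Lemma~\ref{lem:decided}(ii). For undecided terms it follows from
\eqref{eq:subterms}, the induction hypothesis and
Lemma~\ref{lem:orders}(i).

Clearly $v(0)=0$ and $v(1)=1$. Let $w=w_1+w_2$ with $w_1,w_2$ clean. If
$w$ is undecided, then $v(w)=v(w_1)+v(w_2)$ by definition. Otherwise,
choose a test under which $w$ has a Boolean value, and cover it by a
placement $\pi$ of size $2$. This placement is small, so
Lemma~\ref{lem:decided}(i) and \eqref{eq:below} give
\[
 v(w)=w(\pi)=w_1(\pi)+w_2(\pi)\sqsubseteq v(w_1)+v(w_2).
\]
As $v(w)$ is maximal, equality holds. The same argument applies to
$\cdot$ and ${}^*$.
\end{proof}

\begin{defn}\label{def:model}
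For $w,w'\in T$, write $w\sim w'$ if $w(\beta)=w'(\beta)$ for every test
$\beta$ and, in case the two terms are clean, $v(w)=v(w')$. Put
\[
 C(m,\Delta)=T/{\sim}.
\]
\end{defn}

\begin{lem}\label{lem:congruence}
The relation $\sim$ is a congruence on $T$, and
\[
 |C(m,\Delta)|\leq4^{m(m-1)|\Delta|}+1.
\]
\end{lem}
\begin{proof}
The values of a term under the tests determine whether it is clean and
whether it is decided. For a decided term they also determine its image
under $v$. In particular, $\sim$ is an equivalence relation.

Let $w_1\sim w_1'$ and $w_2\sim w_2'$, and put $w=w_1+w_2$ and
$w'=w_1'+w_2'$. These terms agree under all tests. By the preceding
paragraph, it remains to consider the case in which both are undecided.
Then $w_1,w_2,w_1',w_2'$ are clean by \eqref{eq:subterms}, and
\[
 v(w)=v(w_1)+v(w_2)=v(w_1')+v(w_2')=v(w').
\]
The other operations are handled in the same way.

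There are at most $m(m-1)|\Delta|$ tests. Each list of test values
corresponds to at most one class, except for the constant list $u$,
which corresponds to at most two. This gives the bound.
\end{proof}

The complex $\Delta$ can be recovered from the terms \eqref{eq:qG}.

\begin{lem}\label{lem:faces}
For every nonempty $G\subseteq[d]$, the term $q_G$ is clean, and
\[
 v(q_G)=1\quad\Longleftrightarrow\quad G\in\Delta.
\]
\end{lem}
\begin{proof}
Consider a test $\beta=\beta(F,h,i)$. For $l\notin\{h,i\}$ we have
$p_{l,G}(\beta)=u$. If $G\subseteq F$, then $p_{h,G}(\beta)=1$ and hence
$q_G(\beta)=1$. If $G\nsubseteq F$, then
$p_{h,G}(\beta)=p_{i,G}(\beta)=0$ and hence $q_G(\beta)=u$. Thus $q_G$ is
clean. When $G\in\Delta$, the choice $F=G$ gives $v(q_G)=1$.

When $G\notin\Delta$, no $F\in\Delta$ contains $G$. Each $p_{l,G}$ then
takes only the values $0$ and $u$ under the tests, and it takes the value
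$0$ under $\beta(\varnothing,l,i)$ for $i\ne l$. So each $p_{l,G}$ is
clean with $v(p_{l,G})=0$. Lemma~\ref{lem:valuation} yields $v(q_G)=0$.
\end{proof}

\subsection{The bounded-variable property}
In the following theorem, the required number of rows depends only on
the number of variables. It is independent of $d$ and $\Delta$.

\begin{thm}\label{thm:locality}
Let $k\geq1$ and $m\geq2\cdot4^k+2$. For every $d\geq1$ and every
simplicial complex $\Delta$ on $[d]$,
\[
 C(m,\Delta)\models\Id_k(B).
\]
Consequently, $C(m,\Delta)_\tau\models\Id_k(B_\tau)$ for every admissible
signature $\tau$.
\end{thm}
\begin{proof}
Let $s\approx s'$ be an identity of $B$ in $x_1,\ldots,x_k$, and let
$\mathbf w=(w_1,\ldots,w_k)$ be an arbitrary tuple of terms in $T$, clean
or not. We must show that $s(\mathbf w)\sim s'(\mathbf w)$. These two
terms agree under every test, since tests are assignments in $B$. It
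remains to compare their images under $v$ when they are clean.

As $\beta$ ranges over the tests, the tuple
\[
 \mathbf w(\beta)=(w_1(\beta),\ldots,w_k(\beta))\in B^k
\]
takes at most $4^k$ values. Choose one test for each value that occurs.
By Lemma~\ref{lem:cover}, the chosen tests are covered by a single
placement $\pi$ of size at most $2\cdot4^k\leq m-2$. Thus $\pi$ is small.

Define $\mathbf a=(a_1,\ldots,a_k)\in\two^k$ as follows. If $w_l$ is
clean, put $a_l=v(w_l)$. Otherwise, let $a_l$ be any element of $\{0,1\}$
with $w_l(\pi)\sqsubseteq a_l$. In view of \eqref{eq:below}, we have
\begin{equation}\label{eq:completion}
 w_l(\pi)\sqsubseteq a_l\qquad(1\leq l\leq k).
\end{equation}
We claim that, for every term $r$ in $x_1,\ldots,x_k$,
\begin{equation}\label{eq:claim}
 r(\mathbf w)\text{ is clean}\quad\Longrightarrow\quad
 v(r(\mathbf w))=r(\mathbf a).
\end{equation}
We argue by induction on $r$. If $r$ is a variable, the claim is the
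definition of $\mathbf a$. Assume that $r$ is not a variable and that
$r(\mathbf w)$ is clean.

\smallskip\noindent\textit{Case 1.} The term $r(\mathbf w)$ is decided.
Its value under a test $\beta$ depends only on $\mathbf w(\beta)$. It
therefore takes the value $v(r(\mathbf w))$ under one of the chosen
tests, and $\pi$ covers that test. Lemma~\ref{lem:decided}(i),
Lemma~\ref{lem:orders}(i) and \eqref{eq:completion} give
\[
 v(r(\mathbf w))=r(w_1(\pi),\ldots,w_k(\pi))\sqsubseteq r(\mathbf a).
\]
The left side is maximal for $\sqsubseteq$, so equality holds.

\smallskip\noindent\textit{Case 2.} The term $r(\mathbf w)$ is
undecided. Then $r$ is not a constant, so it has one of the forms
$r_1+r_2$, $r_1r_2$, $r_1^*$. By \eqref{eq:subterms}, the corresponding
terms $r_j(\mathbf w)$ are clean. The induction hypothesis gives
$v(r_j(\mathbf w))=r_j(\mathbf a)$, and \eqref{eq:claim} follows from the
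recursive definition of $v$.

\smallskip
This proves the claim. If $s(\mathbf w)$ and $s'(\mathbf w)$ are clean,
we conclude that
\[
 v(s(\mathbf w))=s(\mathbf a)=s'(\mathbf a)=v(s'(\mathbf w)),
\]
because $s\approx s'$ holds in the subalgebra $\two$ of $B$. Hence
$C(m,\Delta)$ satisfies $s\approx s'$. The last assertion follows from
$\Id_k(B_\tau)\subseteq\Id_k(B)$.
\end{proof}

\begin{remark}\label{rem:notglobal}
The tuple $\mathbf a$ depends on $\mathbf w$. In general, $v$ does not
extend to a homomorphism from $T$ to $\two$. By Lemma~\ref{lem:faces},
such an extension would force $\Delta$ to have at most $m$ maximal faces.
\end{remark}

\section{The finite basis problem for the truth value algebra}
\label{sec:truth}

To treat $M$, we need only the complex consisting of $m+1$ isolated
points. Put $d=m+1$ and
\[
 \Delta_m=\{\varnothing,\{1\},\ldots,\{m+1\}\},\qquad
 C_m=C(m,\Delta_m).
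\]

\begin{lem}\label{lem:failure}
For every $m\geq4$, the identity $\sigma_m$ fails in $C_m$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:faces}, all the terms $q_G$ are clean, with
$v(q_G)=1$ for $|G|=1$ and $v(q_G)=0$ for $|G|=2$.
Lemma~\ref{lem:valuation} shows that $P_m$, $Q_m$ and both sides of
$\sigma_m$ are clean, that $v(P_m)=1$ and $v(Q_m)=0$, and that
\[
 v(P_m+P_mQ_m)=1,\qquad v(P_mQ_m)=0.
\]
The two sides therefore differ when each $y_{ij}$ is assigned its own
class.
\end{proof}

\begin{thm}\label{thm:truth}
Let $\X$ be a variety of an admissible signature $\tau$. If $\X$
contains $B_\tau$ and satisfies $\sigma_m$ for infinitely many $m$, then
$\X$ has infinite axiomatic rank. This applies to every variety in
$[\V(B_\tau),\V(M_\tau)]$, and in particular to $\V(M_\tau)$.
\end{thm}
\begin{proof}
Given $k\geq1$, choose $m\geq2\cdot4^k+2$ such that $\X$ satisfies
$\sigma_m$. Since $B_\tau\in\X$, we have
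$\Id_k(\X)\subseteq\Id_k(B_\tau)$. By Theorem~\ref{thm:locality}, the
$\tau$-reduct of $C_m$ satisfies $\Id_k(\X)$. By
Lemma~\ref{lem:failure}, it does not belong to $\X$. Thus $\Id_k(\X)$
does not define $\X$ for any $k$. The final assertion follows from
Lemmas~\ref{lem:MB} and \ref{lem:sigma}.
\end{proof}

Since $C_m$ is finite, identities in a bounded number of variables
cannot even single out the finite members of $\V(M_\tau)$ among all
finite algebras.

\begin{example}\label{ex:expansion}
The algebra $C_m$ separates $P_m$ from its expansion
\[
 P_m'=\sum_{\lambda:[m+1]\to[m]}\ \prod_{j=1}^{m+1}y_{\lambda(j),j}.
\]
Under the test $\beta(\{1\},1,2)$, the term $P_m$ has value $u$. No
summand of $P_m'$ has value $1$, whereas the summand
$y_{2,1}y_{3,2}\cdots y_{3,m+1}$ has value $e$. So $P_m'$ is not clean,
and $v$ assigns no value to it. This is the effect seen in
Example~\ref{ex:distributive}.
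\end{example}

\section{The finite basis problem for varieties containing $B$}
\label{sec:growth}

Theorem~\ref{thm:truth} requires the identities $\sigma_m$. For larger
varieties, we replace them by a counting argument in which the number of
rows stays fixed and the complex varies.

\subsection{A lower bound for free algebras}

\begin{thm}\label{thm:growth}
Let $\X$ be a variety of an admissible signature $\tau$ that contains
$B_\tau$ and is defined by identities in at most $k\geq1$ variables. Put
$m=2\cdot4^k+2$. For $d\geq2$ and $N=\binom d{\lfloor d/2\rfloor}$,
\begin{equation}\label{eq:growth}
 f_\X(md)\geq2^{\binom N{\lfloor N/2\rfloor}}-1.
\end{equation}
Consequently, if $0<c<1/m$, then $f_\X(n)\geq2^{2^{2^{cn}}}$ for all
sufficiently large $n$.
\end{thm}
\begin{proof}
The defining identities of $\X$ belong to $\Id_k(B_\tau)$. By
Theorem~\ref{thm:locality}, the variety $\X$ therefore contains
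$C(m,\Delta)_\tau$ for every simplicial complex $\Delta$ on $[d]$.

Let $\mathcal G$ be the set of all $\lfloor d/2\rfloor$-element subsets
of $[d]$, so that $|\mathcal G|=N\geq2$. Let $\mathcal S$ be the set of
all $\lfloor N/2\rfloor$-element subsets of $\mathcal G$. For each
nonempty $\mathcal R\subseteq\mathcal S$, consider the term
\[
 t_{\mathcal R}=\sum_{R\in\mathcal R}\ \prod_{G\in R}q_G.
\]
It uses only $+$, $\cdot$ and the $md$ variables $y_{ij}$.

Fix $S\in\mathcal S$, and let $\Delta(S)$ consist of all subsets of
members of $S$. The members of $\mathcal G$ have equal size, so
$\Delta(S)\cap\mathcal G=S$. Apply Lemmas~\ref{lem:valuation} and
\ref{lem:faces} to this complex. Every $t_{\mathcal R}$ is clean, and
\[
 v(t_{\mathcal R})=1
 \quad\Longleftrightarrow\quad
 R\subseteq S\text{ for some }R\in\mathcal R
 \quad\Longleftrightarrow\quad S\in\mathcal R.
\]
The second equivalence holds because the members of $\mathcal S$ have
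equal size.

If $\mathcal R\ne\mathcal R'$, choose $S$ in their symmetric difference.
Then $t_{\mathcal R}\approx t_{\mathcal R'}$ fails in
$C(m,\Delta(S))_\tau\in\X$. The terms $t_{\mathcal R}$ thus represent
$2^{|\mathcal S|}-1$ different elements of the free algebra on $md$
generators, which is \eqref{eq:growth}.

For large $n$, take $d=\lfloor n/m\rfloor$, so that
$f_\X(n)\geq f_\X(md)$. The middle binomial coefficients satisfy
$N\geq2^d/(d+1)$ and $|\mathcal S|\geq2^N/(N+1)$. Hence
\[
 \log\log\log\bigl(2^{|\mathcal S|}-1\bigr)\geq\frac nm-O(\log n),
\]
and the last assertion follows.
\end{proof}

\subsection{A criterion for infinite axiomatic rank}
We compare this estimate with the upper bound obtained from Birkhoff's
representation of a free algebra inside a direct product
\cite{Birkhoff}.

\begin{pro}\label{pro:criterion}
Let $\K$ be a class of algebras of an admissible signature $\tau$.
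Suppose that there are integers $g(n)\geq2$ with $\log g(n)=o(n)$ such
that every $n$-generated subalgebra of a member of $\K$ has at most
$g(n)$ elements. Then every variety $\X$ with
$B_\tau\in\X\subseteq\V(\K)$ has infinite axiomatic rank.
\end{pro}
\begin{proof}
Fix $n$ and write $g=g(n)$. On the set $[a]$, there are at most
$a^{2a^2+a+2}$ algebras of signature $\tau$, and there are $a^n$ tuples
of length $n$. Up to isomorphism, the number of algebras with at most
$g$ elements and a distinguished $n$-tuple is therefore at most $g^E$,
where
\[
 E=2g^2+g+n+3.
\]
An identity in $n$ variables that fails in $\K$ fails at the generating
tuple of some $n$-generated subalgebra of a member of $\K$. Hence the
free algebra of $\V(\K)$ on $n$ generators embeds into a product of at
most $g^E$ algebras, each with at most $g$ elements. It follows that
\[
 f_\X(n)\leq f_{\V(\K)}(n)\leq g^{g^E}.
\]
The triple logarithm of the last expression is
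$O(\log g(n)+\log n)=o(n)$. By Theorem~\ref{thm:growth}, no set of
identities in a bounded number of variables defines $\X$.
\end{proof}

\begin{cor}\label{cor:finite}
Let $A$ be a finite algebra of an admissible signature $\tau$. Every
variety $\X$ with $B_\tau\in\X\subseteq\V(A)$ has infinite axiomatic
rank.
\end{cor}
\begin{proof}
Apply Proposition~\ref{pro:criterion} with $\K=\{A\}$ and
$g(n)=|A|+1$.
\end{proof}

An algebra $(A,+,\cdot)$ is \emph{conservative} if $a+b$ and $ab$ belong
to $\{a,b\}$ for all $a,b\in A$. The operations need not be associative
or commutative.

\begin{cor}\label{cor:conservative}
Let $\K$ be any class of conservative algebras with two binary
operations. Every variety $\X$ with $B^\flat\in\X\subseteq\V(\K)$ has
infinite axiomatic rank. In particular, this holds for every variety in
$[\V(B^\flat),\BCh]$.
\end{cor}
\begin{proof}
Every nonempty subset of a conservative algebra is a subalgebra, so
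Proposition~\ref{pro:criterion} applies with $g(n)=n+1$. Bichains are
conservative, and $B^\flat$ is a bichain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) combines Lemma~\ref{lem:MB} with Theorem~\ref{thm:truth}. Part
(ii) is contained in Theorem~\ref{thm:growth}, and part (iii) in
Corollaries~\ref{cor:finite} and \ref{cor:conservative}.
\end{proof}

\begin{remark}\label{rem:scope}
Theorem~\ref{thm:growth} makes the free algebras of a finitely based
variety containing $B_\tau$ very large, but it does not show that any of
them is infinite. We therefore do not decide whether $B_\tau$ is
inherently nonfinitely based, that is, whether it lies in no finitely
based locally finite variety. Nor is it asserted that the identities
$\sigma_m$, together with finitely many others, form a basis for $M$.
\end{remark}

\section{Finite bichains and complex algebras of lattices}
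\label{sec:applications}

We close with some finite algebras to which Corollary~\ref{cor:finite}
applies.

\subsection{Finite bichains}
Label the elements of a bichain of order $n$ by $1,\ldots,n$ along the
order that defines multiplication, and list the labels along the order
that defines addition. This identifies the isomorphism classes of such
bichains with the $n!$ permutations of $[n]$. Subalgebras correspond to
permutation patterns, and $B^\flat$ corresponds to $1324$.

\begin{cor}\label{cor:patterns}
A finite bichain whose permutation contains the pattern $1324$ has
infinite axiomatic rank. There is a constant $K$ such that, for every
$n$, at most $K^n$ of the $n!$ isomorphism classes of bichains of order
$n$ are finitely based.
\end{cor}
\begin{proof}
Such a bichain has a subalgebra isomorphic to $B^\flat$, so
Corollary~\ref{cor:finite} gives the first assertion. By the theorem of
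Marcus and Tardos \cite{MarcusTardos}, for each fixed pattern there is a
constant $K$ such that at most $K^n$ permutations of $[n]$ avoid it.
\end{proof}

\subsection{Complex algebras and other truth value domains}
Here complex algebras are taken in the signature $\{+,\cdot\}$.

\begin{cor}\label{cor:lattices}
Let $L$ be a finite lattice. If $|L|\leq2$, then $\Cm(L)$ and $\Cm^+(L)$
are finitely based. If $|L|\geq3$, then both have infinite axiomatic
rank.
\end{cor}
\begin{proof}
If $|L|\geq3$, then $L$ has a sublattice isomorphic to the chain
$\{0,1/2,1\}$. By Lemma~\ref{lem:cuts} and its proof, $\varphi_{1/2}$
maps the algebra of nonempty subsets of this chain onto $B^\flat$. Thus
$B^\flat$ lies in the varieties generated by $\Cm^+(L)$ and by $\Cm(L)$,
and Corollary~\ref{cor:finite} applies.

If $|L|=1$, then $\Cm^+(L)$ is trivial, and $\Cm(L)$ is a two-element
semilattice with $x+y\approx xy$. Both are finitely based. If $|L|=2$,
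then $\Cm^+(L)$ is the three-element lattice, which generates the variety
of distributive lattices. The algebra $\Cm(L)$ arises from it by
adjoining an element absorbing both operations, so its identities are
the regular identities of distributive lattices. By a theorem of
P{\l}onka \cite{Plonka}, the bisemilattice laws and the two distributive
laws form a basis for these identities.
\end{proof}

\begin{remark}\label{rem:convolution}
Let $H$ be a complete Heyting algebra with at least two elements. The
formulas defining $+$ and $\cdot$ in $M$ make sense for maps from a
lattice $L$ to $H$, and give the \emph{convolution algebra} $H^L$.
Harding, Walker and Walker \cite{HWW18} proved that it has the same
identities as $\Cm(L)$. For finite $L$, it is therefore finitely based
if and only if $|L|\leq2$. Taking finite chains for $H$ and $L$ settles
the finite basis problem for all finite analogues of $M^\flat$.
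\end{remark}

\begin{example}\label{ex:ieee}
The nine-valued logic of IEEE Standard 1164 \cite{IEEE}, used in hardware
simulation, has operations \texttt{or}, \texttt{and} and \texttt{not}.
On the values \texttt{0}, \texttt{X}, \texttt{U}, \texttt{1}, their
tables are those in \eqref{eq:tables}, with $u=\texttt{X}$ and
$e=\texttt{U}$. By Corollary~\ref{cor:finite}, the identities of these
three operations have no finite basis, either on the four values or on
all nine.
\end{example}

\end{document}
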